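\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathabx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\TDiff}{\mathrm{TDiff}}
\newcommand{\FSW}{\mathrm{FSW}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\del}{\partial}
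\newcommand{\HMhat}{\widehat{H\!M}}
\newcommand{\HMbar}{\overline{H\!M}}

\title[Non-existence of universal supports]{On the non-existence of universal supports for exotic diffeomorphisms of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno and Mallick asked whether some compact 4-manifold is diff-universal, meaning that every exotic diffeomorphism of a simply-connected closed 4-manifold localizes to an embedded copy of it.
We prove:
(1) There is no diff-universal 4-manifold. Nothing is assumed about the intersection form, the fundamental group, or the boundary.
(2) The relative Torelli groups of finitely many compact 4-manifolds, embedded in all possible ways, do not supply enough exotic diffeomorphisms to generate the Torelli group of $2\CP^2\#(8k+3)\overline{\CP}{}^2$ when $k$ is large.
The obstruction depends only on the boundary of the support and on the amount of homology that the support misses.
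The proof combines families monopole Floer theory with a parity theorem for theta series of definite lattices.
\end{abstract}

\maketitle

\section{Introduction}

An {\it exotic diffeomorphism} of a smooth manifold is a diffeomorphism that can be joined to the identity through homeomorphisms, but not through diffeomorphisms.
The first examples in dimension 4 are due to Ruberman \cite{Ru}.
Many exotic diffeomorphisms are now known to localize, that is, to be isotopic to diffeomorphisms supported in a homologically small region.
Konno--Mallick--Taniguchi \cite{KMT} found examples supported in contractible submanifolds.
Krushkal--Mukherjee--Powell--Warren \cite{KMPW} proved that a contractible support exists whenever the diffeomorphism becomes trivial after one stabilization, and that a support homotopy equivalent to a wedge of 2-spheres always exists.

In these theorems the support depends on the diffeomorphism.
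By analogy with Akbulut's question on universal corks, Konno and Mallick \cite{KoM} asked whether a single contractible 4-manifold, or more generally a single compact 4-manifold $W$, could support all exotic diffeomorphisms of simply-connected closed 4-manifolds.
They excluded homology 4-disks with almost rational boundary, as well as two specific corks.
They also showed that no $W$ works if all exotic diffeomorphisms of a given manifold are required to use the same embedding.
Their methods leave open the case of a general $W$ whose embedding varies with the diffeomorphism.

We answer the general question in the negative (Theorem~\ref{thm: no universal}).
In fact, it does not help to allow finitely many supports and to take products of diffeomorphisms supported in them (Theorem~\ref{thm: generation}).

Our obstruction comes from families Seiberg--Witten moduli spaces of large dimension on manifolds with $b^+=2$.
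If $W$ is a homology 4-disk, then the invariant of a diffeomorphism of $W$ is $U$-torsion in the Floer homology of $\del W$, and so cannot contribute in large dimensions.
For a general $W$ this reasoning fails in two ways.
When $b_1(\del W)>0$, the invariant need not be torsion; we deal with this by using local coefficients.
When $b^+(W)=2$, the invariants in large dimensions need not vanish at all.
We show instead that they cancel in a suitable sum, for an arithmetic reason.

\subsection{Notations and definitions}

Manifolds are smooth and oriented, and embeddings between 4-manifolds are smooth and orientation-preserving.
As in \cite{KoM}, we write $\TDiff(X)$ for the group of diffeomorphisms of $X$ acting trivially on homology.
The subgroup of $\TDiff(W)$ fixing a neighborhood of $\del W$ pointwise is denoted by $\TDiff_\del(W)$.
For $X$ closed and simply-connected, the non-trivial elements of the {\it Torelli group} $\pi_0(\TDiff(X))$ are exactly the classes of exotic diffeomorphisms \cite{Qu,Pe,GGHKP}.

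\begin{defi}[{\cite{KoM}}]
A diffeomorphism $f\in\TDiff(X)$ {\it localizes} to $W\subset X$ if its class in $\pi_0(\TDiff(X))_\ab$ is represented by a diffeomorphism supported in $\Int(W)$.
A compact 4-manifold $W$ is {\it diff-universal} if each exotic diffeomorphism of each simply-connected closed 4-manifold $X$ localizes to the image of some embedding $W\hookrightarrow X$.
\end{defi}

All of our results use the following diffeomorphisms.
For $k\geq1$, set
\[
X_k=2\CP^2\#(8k+3)\overline{\CP}{}^2\cong\bigl(\CP^2\#(8k+2)\overline{\CP}{}^2\bigr)\#S^2\times S^2 .
\]
The intersection form of $X_k$ is the sum of $\langle-1\rangle$ and the even unimodular form of signature $(2,8k+2)$.
A generator $\kappa$ of $\langle-1\rangle$ is a characteristic class with $\kappa^2=-1$.
By Wall's theorem \cite{Wa}, every automorphism of the intersection form of $X_k$ is induced by a diffeomorphism.
Let $\varphi_k$ be any diffeomorphism that induces the reflection
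\[
\rho(v)=v+2(v\cdot\kappa)\kappa,
\]
and put
\[
f_k=\varphi_k^2\in\TDiff(X_k).
\]
We shall see in Proposition~\ref{pro: nu is one} that $f_k$ is exotic.

\subsection{Non-existence of diff-universal 4-manifolds}

Our first result answers the question of Konno and Mallick.

\begin{thm}
\label{thm: no universal}
No compact 4-manifold is diff-universal.
More precisely, given a compact 4-manifold $W$, one of the two orientations of $X_k$ has the following property for all large $k$: the exotic diffeomorphism $f_k$ does not localize to any embedded copy of $W$.
\end{thm}

\subsection{Non-generation by finitely many supports}

By a theorem of Johnson \cite{Jo}, the Torelli group of a closed surface of genus at least 3 is generated by bounding pair maps of genus one.
Each of these is supported in a copy of one fixed surface, the torus with two holes.
Our next result says that no such theorem holds in dimension 4.

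To state it, call a compact 4-manifold $W$ {\it exceptional} if the intersection form on $H_2(W;\Q)$ is negative semidefinite, but is neither zero nor definite.

\begin{defi}
Let $W\subset X$ be a compact submanifold of codimension 0.
We say that $f\in\TDiff(X)$ is {\it carried by} $W$ if $f$ is supported in $\Int(W)$ and, in case $W$ is exceptional, $f|_W$ acts trivially on $H_2(W;\Q)$.
For a collection $\calW$ of compact 4-manifolds, let
\[
T_\calW(X)\subset\pi_0(\TDiff(X))_\ab
\]
be the subgroup generated by all diffeomorphisms carried by embedded copies of members of $\calW$.
\end{defi}

Thus every exotic diffeomorphism of $X$ that comes from $\TDiff_\del(W)$ is carried by $W$.
If $W$ is not exceptional, then so is every exotic diffeomorphism supported in $\Int(W)$.

\begin{thm}
\label{thm: generation}
Let $\calW$ be a finite collection of compact 4-manifolds.
Then $[f_k]\notin T_\calW(X_k)$ for all large $k$.
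If moreover $b^+(W)\leq1$ for all $W\in\calW$, then
\[
\pi_0(\TDiff(X_k))_\ab/T_\calW(X_k)
\]
surjects onto $(\Z/2)^\infty$ for all large $k$.
\end{thm}

\begin{ex}
The collection $\calW$ may contain contractible manifolds, their stabilizations, nuclei, punctured closed 4-manifolds, and cylinders $Y\times[0,1]$ over arbitrary closed 3-manifolds.
None of these is exceptional.
For example, fix $j$ and let $k$ be large.
Then $f_k$ is not isotopic to a product of exotic diffeomorphisms, each of which is supported in a connected summand diffeomorphic to $X_j$.
\end{ex}

\subsection{Non-localization to submanifolds with a given boundary}

Both theorems follow from a result in which only the boundary of the support is fixed.
Let $\calS_k$ be the set of characteristic classes $s\in H^2(X_k;\Z)$ with $s^2=-1$.
For each $s\in\calS_k$, there is a families Seiberg--Witten invariant $\FSW(f,s)\in\Z/2$ of $f\in\TDiff(X_k)$, defined by a moduli space of dimension $2k-2$.
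Summing over pairs $\{s,-s\}$ gives a homomorphism
\[
\nu:\pi_0(\TDiff(X_k))_\ab\to\Z/2,\qquad \nu(f)=\sum_{s\in\calS_k/\pm1}\FSW(f,s),
\]
which satisfies $\nu(f_k)=1$.

\begin{thm}
\label{thm: boundary}
For every non-empty closed 3-manifold $Y$, not necessarily connected, there is $N>0$ with the following property.
Let $k\geq N$, let $W\subset X_k$ be a compact connected submanifold with $\del W\cong Y$, and let $f\in\TDiff(X_k)$ be carried by $W$.
\begin{itemize}
\item[(i)] If $b^+(W)\leq1$, then $\FSW(f,s)=0$ for all $s\in\calS_k$.
\item[(ii)] If $b^+(W)=2$ and $b_2(W)\leq b_2(X_k)-N$, then $\nu(f)=0$.
\end{itemize}
\end{thm}

Some bound on $b_2(W)$ is needed in (ii), because $f_k$ localizes to the complement of a 4-disk.

\subsection{Other remarks}

\begin{rmk}
Several of the ideas used here have appeared before.
Morgan and Szab\'o \cite{MS} used wall-crossing in moduli spaces of large dimension, for $b^+=1$, to produce $h$-cobordisms of unbounded complexity.
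Ladu \cite{La} studied this phenomenon through $U$-torsion in monopole Floer homology.
Baraglia \cite{Ba} proved that the mapping class group of $2\CP^2\#n\overline{\CP}{}^2$ does not split over the automorphism group of the intersection form for $n\geq11$; the non-triviality of $f_k$ is an instance of this failure.
The sum $\nu$ is modeled on the invariants of Konno--Lin \cite{KL} and Baraglia \cite{Ba}.
The comparison of the theta series of characteristic vectors with that of the diagonal lattice goes back to Elkies \cite{El}.
\end{rmk}

\begin{rmk}
Kang--Park--Taniguchi \cite{KPT} recently constructed an exotic diffeomorphism of $S^4$.
It follows that a diff-universal manifold would have to embed in $S^4$.
This gives another way to see that manifolds with non-zero intersection form are not diff-universal.
It does not treat the remaining manifolds, or finite collections, and we do not use it.
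\end{rmk}

\begin{rmk}
Our method needs $b^+(X_k)=2$.
We do not know whether a universal support exists if one considers only spin 4-manifolds, or only those with $b^+,b^-\geq3$.
We also do not know whether the extra condition on exceptional $W$ can be dropped from Theorems~\ref{thm: generation} and \ref{thm: boundary}.
Theorem~\ref{thm: no universal} has no such condition.
\end{rmk}

\noindent\textbf{Organization.}
Section~\ref{sec: FSW} defines $\nu$ and computes $\nu(f_k)$.
Section~\ref{sec: gluing} contains the Floer theory that we need, and Section~\ref{sec: lattice} contains the lattice theory.
The three theorems are proved in Section~\ref{sec: proofs}.

\section{Families Seiberg--Witten invariant}
\label{sec: FSW}

\subsection{Basics}

We refer to \cite{LL,BK} for the foundations.
Write $\F=\Z/2$.
Let $X$ be a simply-connected closed 4-manifold with $b^+(X)=2$.
We identify a spin$^c$ structure on $X$ with its first Chern class $s$.
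The complex index of the Dirac operator is
\[
\ell(s)=\frac{s^2-\sigma(X)}{8},
\]
and we always assume $\ell(s)\geq1$.
Note that $\ell(s)=k$ for $s\in\calS_k$.

Given $f\in\TDiff(X)$, choose fiberwise metrics $g_t$ and self-dual 2-forms $\mu_t$ on the mapping torus of $f$.
Let $w_t\in H^2(X;\R)$ be the $g_t$-self-dual part of $s$ minus the harmonic part of $\mu_t$.
We normalize the perturbation so that a reducible solution exists at $t$ exactly when $w_t=0$.
If there are no reducibles, then $w$ is a loop in the cone
\[
\calP=\{v\in H^2(X;\R)\mid v^2>0\}\simeq S^1 ,
\]
and the chamber of $(g_t,\mu_t)$ is determined by the winding number of $w$.
The {\it canonical chamber} is the one with winding number zero.

For generic data, the parameterized moduli space $\calM$ is a closed manifold of dimension $2\ell(s)-2$.
A section of the mapping torus defines the base-point line bundle over $\calM$, whose mod 2 Chern class we denote by $U$.
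Using data in the canonical chamber, define
\[
\FSW(f,s)=\langle U^{\ell(s)-1},[\calM]\rangle\in\F .
\]
The families wall-crossing formula (\cite{LL}, \cite[Section 5]{BK}) says that, for data with winding number $j$,
\begin{equation}
\label{eq: wall crossing}
\langle U^{\ell(s)-1},[\calM]\rangle=\FSW(f,s)+j \pmod 2 .
\end{equation}

We shall realize the canonical chamber as follows.
Let $\omega_t$ be fiberwise closed 2-forms representing a fixed class $h\in\calP$, and put $\mu_t=r\omega_t^+$.
Then $w_t$ is the self-dual part of $s-rh$.
For large $r$ we have $s-rh\in\calP$, and the segment from $w_t$ to $s-rh$ stays in $\calP$.
Hence the winding number is zero.

\subsection{Properties}

\begin{pro}
\label{pro: properties}
The invariant $\FSW$ has the following properties.
\begin{itemize}
\item[(i)] $\FSW(-,s):\pi_0(\TDiff(X))\to\F$ is a homomorphism.
\item[(ii)] $\FSW(f,-s)=\FSW(f,s)$, and $\FSW(\psi^{-1}f\psi,\psi^*s)=\FSW(f,s)$ for every orientation-preserving diffeomorphism $\psi$ of $X$.
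\item[(iii)] For fixed $f$, only finitely many $s$ of a given square have $\FSW(f,s)\neq0$.
\end{itemize}
\end{pro}

\begin{proof}
The perturbation $r\omega^+$ can be chosen over a pair of pants with monodromies $f$, $f'$ and $ff'$, and the resulting cobordism of moduli spaces proves (i).
Charge conjugation and diffeomorphisms preserve the canonical chamber, which gives (ii).

For (iii), fix $g_t$ and put $\mu_t=0$.
The usual curvature estimate bounds the self-dual part of any $s$ that admits a solution, so only finitely many $s$ of a given square do so.
The loop of planes $H^+_{g_t}$ bounds a disk in the contractible space of positive 2-planes.
Only finitely many $s$ of a given square are orthogonal to a plane in this compact disk.
For all other $s$, the zero perturbation lies in the canonical chamber.
\end{proof}

In particular, the homomorphism $\nu$ is well-defined.

\subsection{The invariant of $f_k$}

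\begin{pro}
\label{pro: nu is one}
We have $\FSW(f_k,\kappa)=1$ and $\nu(f_k)=1$.
\end{pro}

\begin{proof}
Write $\varphi=\varphi_k$.
Choose data $(g_t,\mu_t)$, $t\in\R$, with
\[
(g_{t+1},\mu_{t+1})=(\varphi^*g_t,-\varphi^*\mu_t).
\]
These are data on the mapping torus of $f_k$, viewed as a bundle over $\R/2\Z$.
Since the shift $t\mapsto t+1$ acts freely on the base, we can take them to be regular and free of reducibles for $\kappa$.

As $\varphi^*\kappa=-\kappa$, the diffeomorphism $\varphi$ has an anti-linear lift to the spinor bundles, given by pull-back and charge conjugation.
We use the square of this lift to define the spin$^c$ structure on the mapping torus of $f_k$, and we take base points that come from a section of the mapping torus of $\varphi$.
The lift then induces a free involution on $\calM$, covered by an anti-linear involution of the base-point line bundle.
So $U$ is pulled back from the quotient, where it is the second Stiefel--Whitney class of a real plane bundle.
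The covering has degree 2, and hence $\langle U^{k-1},[\calM]\rangle=0$.

On the other hand, $w_{t+1}=-\rho(w_t)$.
Let $P\subset\kappa^\perp$ be a positive 2-plane.
Orthogonal projection $\pi:\calP\to P\setminus\{0\}$ is a homotopy equivalence, and $\pi(w_{t+1})=-\pi(w_t)$.
Thus $w$ has odd winding number, and \eqref{eq: wall crossing} gives $\FSW(f_k,\kappa)=1$.

Since $\varphi$ commutes with $f_k$, the function $\FSW(f_k,-)$ on $\calS_k/\pm1$ is invariant under the involution $\rho$.
Only the fixed points of $\rho$ can therefore contribute to $\nu(f_k)$.
The equation $\rho(s)=s$ has no solution in $\calS_k$, because $s\cdot\kappa\equiv\kappa^2\equiv1\pmod2$.
The equation $\rho(s)=-s$ forces $s=\pm\kappa$.
Hence $\nu(f_k)=\FSW(f_k,\kappa)=1$.
\end{proof}

\section{Families gluing along an arbitrary 3-manifold}
\label{sec: gluing}

\subsection{Floer homology}

Let $Y$ be a closed connected 3-manifold with a spin$^c$ structure $\frakt$, and put $H=H^1(Y;\Z)$.
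This is the fundamental group of the blown-up configuration space of $(Y,\frakt)$ modulo gauge.
For a subgroup $K\subset H$, let
\[
p:\HMhat(Y,\frakt;K)\to\HMbar(Y,\frakt;K)
\]
be the natural map between the monopole Floer groups of Kronheimer--Mrowka \cite{KM} with local coefficients in $\F[H/K]$.
We omit $K$ when $K=H$.
These groups carry an operator $U$ of degree $-2$ and operators $A_\gamma$ of degree $-1$, for $\gamma\in H_1(Y;\Z)$.
The operators commute with $p$ and with the change of coefficients from $K$ to $H$.

\begin{lem}
\label{lem: N zero}
There is $N_0(Y)$ such that the following hold for all $m\geq N_0(Y)$ and all $\frakt$ and $K$.
\begin{itemize}
\item[(i)] If $\frakt$ is not torsion, then $U^m=0$ on $\HMhat(Y,\frakt;K)$.
\item[(ii)] If $\frakt$ is torsion and $x\in\HMhat(Y,\frakt;K)$ is non-zero and homogeneous, then $p$ is an isomorphism in all degrees up to $\deg x-2m+2$.
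\end{itemize}
\end{lem}

\begin{proof}
Only finitely many $\frakt$ have critical points, and the generators of the Floer complexes do not depend on $K$.
If $\frakt$ is not torsion, the energy identity bounds the dimensions of the non-empty trajectory spaces \cite[Section 16.4]{KM}, while $U^m$ is computed from spaces of dimension $2m$.
If $\frakt$ is torsion, the complex $\widehat C$ is bounded above and the complex $\widecheck C$ is bounded below.
So (ii) follows from the long exact sequence of the three Floer groups.
\end{proof}

\subsection{The pairing formula}

Let $X$ be as in Section~\ref{sec: FSW}, and suppose that
\[
X=V\cup_YV',\qquad Y=\del V,\qquad b^+(V')>0,
\]
where $V$, $V'$ and $Y$ are connected.
Let $f\in\TDiff(X)$ be supported in the interior of one of the two pieces.
On that piece we count solutions over the mapping torus of $f$.
On the other piece we count solutions for a single metric.
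Let $\delta:H\to H^2(X;\Z)$ be the Mayer--Vietoris map, which is Poincar\'e dual to $H_2(Y)\to H_2(X)$, and put $K=\ker\delta$.
Given $s$, the count on $V$ defines a homogeneous class
\[
x\in\HMhat(Y,s|_Y;K).
\]

\begin{pro}
\label{pro: pairing}
The count on $V'$ defines an $\F[H/K]$-linear map $y:\HMhat(Y,s|_Y;K)\to\F[H/K]$ such that
\begin{equation}
\label{eq: pairing}
y\bigl(U^{\ell(s)-1}x\bigr)=\sum_{\substack{a\in H/K\\ (s+2\delta a)^2=s^2}}\FSW(f,s+2\delta a)\,[a].
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $b^+(V)>0$, then $p(x)=0$.
\item[(ii)] Suppose $K=H$, and let $\gamma,\gamma'\in H_1(Y;\Z)$ be torsion in $H_1(V';\Z)$.
Then $y\circ A_\gamma A_{\gamma'}=0$.
If $f$ is supported in $V$, then already $y\circ A_\gamma=0$.
\item[(iii)] If $K=H$ and $b^+(V)=0$, then the same map $y$ serves for all $s$ with a given square and a given restriction to $V'$.
\end{itemize}
\end{pro}

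Formula \eqref{eq: pairing} is a variant of Lin's gluing theorem \cite[Theorem L]{Lin}, which treats the case that $\ell(s)=1$, $f$ is supported in $V$, and the coefficients are untwisted.
The analysis is the same, and we explain the points that need checking.

\begin{proof}
We first choose the perturbation.
On each piece with $b^+>0$, take a closed 2-form of positive square supported in its interior.
Let $\omega$ be the sum of these forms, and let $h\in\calP$ be its class.
Interpolating linearly from $\omega$ to $f^*\omega$ gives fiberwise closed forms $\omega_t$ on the mapping torus.
They all represent $h$ and vanish near $Y$.
We perturb the equations by $r\omega_t^+$, and also by the perturbations of \cite{KM} along the neck and the collars.

Suppose that there is a reducible solution, with determinant curvature $F$, and put $\alpha=\frac{i}{2\pi}F-r\omega_t$.
Away from the neck, $\alpha^+$ is bounded in $L^2$ independently of $r$.
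On the neck, the solution is a downward gradient line of a bounded perturbation of the Chern--Simons functional.
It follows that $\int\alpha\wedge\alpha\leq C$, where $C$ is independent of $r$ and of the length of the neck.
But $\int\alpha\wedge\alpha=(s-rh)^2$.
Hence, for large $r$, there are no reducibles for any length of the neck.
This remains true as the additional perturbations are scaled to zero, so our data lie in the canonical chamber.
The same estimate excludes reducibles on each piece with $b^+>0$, equipped with a cylindrical end.

Now remove a 4-disk from each piece, away from the supports of $f$ and $\omega_t$.
Then $V$ becomes a cobordism from $S^3$ to $Y$, and $x$ is the image of the generator $\hat1\in\HMhat(S^3)$.
Since $V'$ has no reducibles, it defines the chain map $\vec m:\widehat C(Y)\to\widecheck C(S^3)$ of \cite[Section 27]{KM}.
We obtain $y$ by pairing this map with the generator $\check1$.
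On the piece that supports $f$, the moduli spaces are replaced by their unions over the circle, as in \cite[Section 4]{Lin}.
The circle has no boundary and the family is a product along the ends.
So these unions have the same types of codimension-one strata as the unparameterized spaces, whichever piece supports $f$.
The chain-level identities of \cite[Sections 25--27]{KM} therefore hold for them, including those with local coefficients and with insertions of cohomology classes.
As we work over $\F$, no orientations are needed.
We do not need $y$ to be independent of the perturbation either, so $b^+(V')=1$ is allowed.

The composition law identifies $y(U^{\ell(s)-1}x)$ with the evaluation of $U^{\ell(s)-1}$ on the moduli spaces of the closed family.
The coefficient in $\F[H/K]$ records the spin$^c$ structure of the glued solution.
It is well-defined around the circle, because $f$ preserves every spin$^c$ structure on $X$.
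This gives \eqref{eq: pairing}.

The class $p(x)$ counts reducible solutions on $V$, which proves (i).
For (ii), the map $y\circ A_\gamma$ is obtained by inserting a degree-one class on the configuration space of $V'$.
On the fundamental group $H^1(V';\Z)$ of that space, this class is evaluation on $\gamma$, so it vanishes.
In the parameterized case it is therefore pulled back from the circle, and the product of two such classes vanishes.
Finally, in the situation of (iii), the class $h$ is supported in $V'$.
Then $(s-rh)^2$ is the same for all the classes $s$ in question, so the same data on $V'$ can be used for all of them.
\end{proof}

\subsection{Negative semidefinite pieces}

Suppose now that $Y=\del V$, where $V$ is compact and connected with $b^+(V)=0$.
Suppose also that $H=I\oplus J$, where restriction maps $H^1(V;\Z)$ isomorphically onto $I$.
Choose $\gamma_1,\dots,\gamma_b\in H_1(Y;\Z)$ that annihilate $J$ and are dual to a basis of $I$.
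Let $\frakt$ be torsion, and set
\[
M=\HMbar(Y,\frakt;I).
\]
The gauge transformations of $V$ restrict to classes in $I$.
So each spin$^c$ structure $\fraku$ on $V$ extending $\frakt$ has an unparameterized relative invariant in $\HMhat(Y,\frakt;I)$.
We write $\bar x(\fraku)\in M$ for its image under $p$.
For fixed $V$, its degree depends only on $c_1(\fraku)^2$.

The following lemma is a monopole counterpart of computations in twisted Heegaard Floer homology \cite{BG,LR}.

\begin{lem}
\label{lem: tower}
Let $\fraku$ and $\fraku'$ be spin$^c$ structures on $V$ that extend $\frakt$.
\begin{itemize}
\item[(i)] A power of the augmentation ideal of $\F[H/I]$ annihilates $M$.
\item[(ii)] If $c_1(\fraku)^2=c_1(\fraku')^2$, then $\bar x(\fraku)-\bar x(\fraku')=\sum A_{\gamma_i}A_{\gamma_j}z_{ij}$ for some $z_{ij}\in M$.
\item[(iii)] Every element of $M$ of degree $\deg\bar x(\fraku)+1$ has the form $\sum A_{\gamma_i}z_i$ with $z_i\in M$.
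\end{itemize}
\end{lem}

\begin{proof}
Choose a perturbation whose reducible part comes from a small Morse function on the torus $H^1(Y;\R)/H$.
Then $M$ is computed by the coupled Morse complex of the family of Dirac operators on this torus \cite[Section 35.1]{KM}.
Its generators are pairs consisting of a critical point and an eigenvalue.
Filtering by the Morse index gives a spectral sequence with
\[
E^2=H_*\bigl(H^1(Y;\R)/I;\F\bigr)\otimes\F[U,U^{-1}].
\]
The operator $A_\gamma$ lowers the filtration by one and induces the cap product on $E^2$.
The space $H^1(Y;\R)/I$ deformation retracts to the $b$-dimensional torus $\mathbb T=(I\otimes\R)/I$.
The group $H/I$ acts on it by translations, hence trivially on $E^2$.
The filtration is finite, so (i) follows.

Next we find the leading term of $\bar x(\fraku)$.
Since $b^+(V)=0$, the abelian solutions on $V$ are unobstructed and form a torus $H^1(V;\R)/H^1(V;\Z)$.
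Restriction maps this torus to $H^1(Y;\R)/I$ by a homotopy equivalence, and along the cylindrical end the solutions follow the Morse flow.
Thus the abelian solutions converging to a critical point of index $i$ form a space of dimension $b-i$.
There are none for $i>b$, and for $i=b$ their count is the Morse cycle representing $[\mathbb T]$.
Over an isolated abelian solution, the blown-up moduli spaces are projective spaces of harmonic spinors, and exactly one limiting eigenvalue gives a point.
Hence $\bar x(\fraku)$ has filtration $b$, with leading term $[\mathbb T]\otimes U^j$ for some $j$ determined by its degree.

The cap products of $[\mathbb T]$ with the monomials in $\gamma_1,\dots,\gamma_b$ span $H_*(\mathbb T;\F)$.
It follows that the spectral sequence degenerates at $E^2$.
It also follows that the part of $M$ of filtration at most $b-n$ is spanned over $\F[U,U^{-1}]$ by the classes
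\[
A_{\gamma_{i_1}}\cdots A_{\gamma_{i_l}}\bar x(\fraku),\qquad l\geq n .
\]
Such a class has degree $\deg\bar x(\fraku)-l$.
In the degree considered in (iii), only odd $l$ can occur.
In (ii), the two leading terms agree, so only $l\geq1$ occurs, and $l$ is even for degree reasons.
\end{proof}

\section{A parity theorem for definite lattices}
\label{sec: lattice}

For an integral lattice $L$, an element $\xi$ of the dual lattice $L^*$ is {\it characteristic} if $\xi\cdot u\equiv u^2\pmod2$ for all $u\in L$.

\begin{pro}
\label{pro: theta}
Given $\Delta\geq1$ and $c\geq0$, there is $n_0$ with the following property.
Let $L$ be a positive definite integral lattice of rank $n\geq n_0$ and determinant $\Delta$.
Suppose that $\xi^2\geq n-c$ for every characteristic $\xi\in L^*$.
Then, for each characteristic $\xi$, the number of vectors of any given square in $\xi+2L$ is divisible by $2^{n-n_0}$.
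\end{pro}

\begin{proof}
Put $q=e^{2\pi i\tau}$, and consider the Jacobi theta functions
\[
\vartheta_2=\sum_{j\in\Z+1/2}q^{j^2/2}=2q^{1/8}\sum_{j\geq0}q^{j(j+1)/2},\qquad
\vartheta_3=\sum_{j\in\Z}q^{j^2/2},\qquad
\vartheta_4=\sum_{j\in\Z}(-1)^jq^{j^2/2}.
\]
They have no zeros in the upper half-plane.
Let $L$ be a lattice of any rank $n$ and of determinant $\Delta$ that satisfies the inequality in the statement.
For characteristic $\xi$ and for $\eta\in L^*$, set
\begin{gather*}
F_\xi=\vartheta_2^{-n}\sum_{u\in L}q^{(\xi+2u)^2/8},\\
G_\eta=\vartheta_3^{-n}\sum_{u\in L}q^{(\eta+u)^2/2},\qquad
G'_\eta=\vartheta_4^{-n}\sum_{u\in L}(-1)^{u^2}q^{(\eta+u)^2/2}.
\end{gather*}
We claim that all the functions $F_\xi$ lie in one finite-dimensional vector space, which depends only on $\Delta$ and $c$.

Replacing $(L,\xi)$ by $(L\oplus\Z,(\xi,1))$ changes neither $F_\xi$ nor the hypotheses.
So, to prove the claim, we may assume that $L$ is odd and that $8$ divides $n$.
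The even sublattice $L_0\subset L$ has determinant $4\Delta$, and $\xi/2+L$ is a union of two cosets of $L_0$ in $L_0^*$.
The theta series of such a coset is a modular form of weight $n/2$ for the principal congruence subgroup $\Gamma(8\Delta)$ \cite[Chapter IX]{Sc}, and so is $\vartheta_2^n$.
Thus $F_\xi$ is a $\Gamma(8\Delta)$-invariant holomorphic function on the upper half-plane.

It remains to bound its poles at the cusps.
Up to constants, the substitution $\tau\mapsto\tau+1$ preserves $F_\xi$ and exchanges $G_\eta$ with $G'_\eta$.
By Poisson summation, $\tau\mapsto-1/\tau$ preserves the span of the $G_\eta$, and exchanges the span of the $F_\xi$ with that of the $G'_\eta$.
In particular,
\begin{equation}
\label{eq: Poisson}
\sqrt\Delta\,F_\xi(-1/\tau)=\sum_{\eta\in L^*/L}e^{\pi i\,\xi\cdot\eta}\,G'_\eta(\tau).
\end{equation}
The span of all three families is therefore invariant under $SL_2(\Z)$.
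As $\operatorname{Im}\tau\to\infty$, the functions $G_\eta$ and $G'_\eta$ are bounded, and $F_\xi=O(|q|^{-c/8})$ by hypothesis.
So the order of the pole of $F_\xi$ at every cusp is bounded in terms of $\Delta$ and $c$.
The invariant holomorphic functions satisfying these bounds form a finite-dimensional space $\mathcal F$.
This proves the claim.

Let $\Lambda\subset\mathcal F$ be the abelian group generated by the $F_\xi$, for all $L$ and $\xi$.
Since $\vartheta_4$ is a unit in $\Z[[q^{1/2}]]$, equation \eqref{eq: Poisson} shows that $\sqrt\Delta\,F(-1/\tau)$ has Fourier coefficients in $\Z[e^{\pi i/\Delta}]$ for every $F\in\Lambda$.
A fixed finite set of these coefficients determines an element of $\mathcal F$.
Hence $\Lambda$ is finitely generated, and so it is generated by finitely many of the $F_\xi$.
Let $n_0$ be the largest rank of the lattices that give these generators.

The formula for $\vartheta_2$ shows that $2^{n_0}F$ has integral Fourier coefficients for each generator $F$, and hence for every $F\in\Lambda$.
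Therefore, for any $L$ of rank $n\geq n_0$, the coefficients of
\[
\sum_{u\in L}q^{(\xi+2u)^2/8}=\vartheta_2^{\,n}F_\xi
\]
are divisible by $2^{n-n_0}$.
\end{proof}

\begin{cor}
\label{cor: fillings}
For every closed connected 3-manifold $Y$, there is $N_1(Y)$ with the following property.
Let $Z$ be a compact connected 4-manifold with $\del Z=Y$ and $b^+(Z)=0$, and let $L$ be the quotient of $H_2(Z;\Z)$ by the radical of the intersection form.
If $\operatorname{rank}L\geq N_1(Y)$, then, for every characteristic $\xi\in L^*$:
\begin{itemize}
\item[(i)] $\xi^2<-1$;
\item[(ii)] $\xi+2L$ contains an even number of vectors of each square.
\end{itemize}
\end{cor}

\begin{proof}
The group $L^*/L$ is the torsion subgroup of the cokernel of $H_2(Z)\to\operatorname{Hom}(H_2(Z),\Z)$.
This cokernel is the quotient, by a finite subgroup, of
\[
\operatorname{Coker}\bigl(H_2(Z)\to H_2(Z,Y)\bigr)\subset H_1(Y).
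\]
So $|\det L|$ is at most the order of the torsion subgroup of $H_1(Y;\Z)$.

Every characteristic $\xi\in L^*$ is given by the first Chern class of a spin$^c$ structure $\fraku$ on $Z$.
Its restriction $\frakt$ to $Y$ is torsion, since $\xi$ vanishes on the radical.
For such $(Z,\fraku)$, Behrens and Golla \cite[Theorem 1.1]{BG} proved that
\[
c_1(\fraku)^2+b^-(Z)\leq4\underline d(Y,\frakt)+2b_1(Y),
\]
where $\underline d$ is their twisted correction term.
There are only finitely many torsion $\frakt$.
Hence $-\xi^2\geq\operatorname{rank}L-c$ for a constant $c$ depending only on $Y$.
This gives (i), and Proposition~\ref{pro: theta} applied to $-L$ gives (ii).
\end{proof}

\section{Proof of non-localization}
\label{sec: proofs}

Throughout this section, $X=X_k$ and $f\in\TDiff(X)$.
We begin with diffeomorphisms that fix a homologically essential surface.

\begin{lem}
\label{lem: essential}
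Let $\Sigma\subset X$ be a closed connected surface with trivial normal bundle and $[\Sigma]\neq0$.
Suppose that $f$ is the identity near $\Sigma$, and that $k>N_0(S^1\times\Sigma)$.
Then $\FSW(f,s)=0$ for all $s\in\calS_k$.
\end{lem}

\begin{proof}
Let $V=D^2\times\Sigma$ be a small tubular neighborhood, and let $V'$ be its exterior.
The image of $H_2(V')$ in $H_2(X)$ is $[\Sigma]^\perp$, so $b^+(V')=1$ and Proposition~\ref{pro: pairing} applies.
Since $[\Sigma]\neq0$, we have $K=H^1(V;\Z)$ and $\F[H/K]=\F[T,T^{-1}]$.
By \eqref{eq: pairing}, it suffices to show that $y(U^{k-1}x)=0$.

If $s\cdot[\Sigma]\neq0$, this follows from Lemma~\ref{lem: N zero}(i).
Otherwise $s$ is torsion on $\del V$.
Then Lemmas~\ref{lem: tower}(i) and \ref{lem: N zero}(ii) show that $U^{k-1}x$ is annihilated by a power of $T-1$.
The map $y$ is linear with values in the integral domain $\F[T,T^{-1}]$, so it kills this class.
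\end{proof}

For the next two lemmas, let $X=V\cup_YV'$ be a decomposition into connected pieces, with $Y=\del V$ connected, such that $H_2(Y)\to H_2(X)$ is zero.
Then $K=H$, and the Mayer--Vietoris sequence gives
\[
H=H^1(V;\Z)\oplus H^1(V';\Z).
\]
We use this as the splitting $H=I\oplus J$ in Lemma~\ref{lem: tower}.
The classes $\gamma_i$ are then torsion in $H_1(V';\Z)$.
Every $s\in\calS_k$ restricts to a torsion spin$^c$ structure on $Y$, and \eqref{eq: pairing} becomes
\[
\FSW(f,s)=y(U^{k-1}x).
\]

\begin{lem}
\label{lem: positive complement}
Suppose that $b^+(V')>0$, that $f$ is supported in $\Int(V)$, and that $k>N_0(Y)$.
If $b^+(V)=0$, suppose further that
\begin{equation}
\label{eq: variation}
[f(C)-C]=0\in H_2(X;\Q)\quad\text{for every relative 2-cycle $C$ of $(V,Y)$.}
\end{equation}
Then $\FSW(f,s)=0$ for all $s\in\calS_k$.
\end{lem}

\begin{proof}
If $b^+(V)>0$, then $p(x)=0$ by Proposition~\ref{pro: pairing}(i).
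So $U^{k-1}x=0$ by Lemma~\ref{lem: N zero}(ii).

Let $b^+(V)=0$.
We first show that $x$ lifts to $\HMhat(Y,s|_Y;I)$.
Consider the bundle of configuration spaces of $V$ over the circle.
It suffices to check that restriction to $Y$ maps its fundamental group into $I$.
This holds for loops in a fiber.
Take a loop that goes once around the circle, given by a path from a configuration to its pull-back by $f$, and let $a\in H$ be its image.
Let $C$ be a relative 2-cycle of $(V,Y)$.
Along our loop, the holonomy of the determinant connection around $\del C$ has winding number $\pm2\langle a,\del C\rangle$.
This winding number is also the change in the integral of the Chern form over $C$.
Hence
\[
2\langle a,\del C\rangle=\pm\langle s,f(C)-C\rangle=0
\]
by \eqref{eq: variation}.
Thus $a$ annihilates the kernel of $H_1(Y;\Q)\to H_1(V;\Q)$.
Since $I$ is a direct summand of $H$, this means that $a\in I$.

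The lift of $x$ has degree one more than the unparameterized invariant of $(V,s|_V)$.
We apply Lemma~\ref{lem: tower}(iii) and return to untwisted coefficients.
Together with Lemma~\ref{lem: N zero}(ii), this gives
\[
U^{k-1}x=\sum A_{\gamma_i}z_i
\]
for some $z_i\in\HMhat(Y,s|_Y)$.
By Proposition~\ref{pro: pairing}(ii), the map $y$ kills each term.
\end{proof}

\begin{lem}
\label{lem: definite complement}
Suppose that $b^+(V')=2$, that $f$ is supported in $\Int(V')$, that $b^-(V)\geq N_1(Y)$, and that $k>N_0(Y)$.
Then $\nu(f)=0$.
\end{lem}

\begin{proof}
Let $L$ be the image of $H_2(V;\Z)$ in $H_2(X;\Z)=H^2(X;\Z)$.
It is orthogonal to a positive 2-plane, so it is negative definite.
Therefore $b^+(V)=0$, and $L$ is the quotient of $H_2(V;\Z)$ by its radical.
For $s\in\calS_k$, put
\[
O(s)=(s+2L)\cap\calS_k .
\]
These sets partition $\calS_k$.

We claim that $\FSW(f,-)$ is constant on $O(s)$.
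Let $s'\in O(s)$.
The spin$^c$ structures $s$ and $s'$ agree on $V'$ and have the same square.
So their restrictions to $V$ have the same square, and the same map $y$ serves for both by Proposition~\ref{pro: pairing}(iii).
Let $x$ and $x'$ be the corresponding invariants of $V$, which are unparameterized.
Lemmas~\ref{lem: tower}(ii) and \ref{lem: N zero}(ii) give
\[
U^{k-1}(x-x')=\sum A_{\gamma_i}A_{\gamma_j}z_{ij}
\]
for some $z_{ij}\in\HMhat(Y,s|_Y)$.
By Proposition~\ref{pro: pairing}(ii), the map $y$ kills each term.
This proves the claim.

Let $\xi\in L^*$ be the orthogonal projection of $s$, which is characteristic.
Projection identifies $O(s)$ with the set of vectors in $\xi+2L$ of square $\xi^2$.
So $O(s)$ has an even number of elements, by Corollary~\ref{cor: fillings}(ii).
Moreover, $O(s)\neq O(-s)$.
Otherwise $s$ would lie in $L$, and then $\xi=s$ would have square $-1$, contrary to Corollary~\ref{cor: fillings}(i).
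Thus each $O(s)$ injects into $\calS_k/\pm1$.
Their images partition $\calS_k/\pm1$ into sets of even size, on each of which $\FSW(f,-)$ is constant.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm: boundary}]
Let $Y_1,\dots,Y_n$ be the components of $Y$.
Fix finitely many connected surfaces $\Sigma_j\subset Y$ whose classes generate $H_2(Y;\Z)$.
Choose $N$ larger than all of the numbers
\[
N_0(S^1\times\Sigma_j),\qquad N_0(\pm Y_i),\qquad nN_1(-Y_i).
\]

If $H_2(Y)\to H_2(X)$ is non-zero, then some $\Sigma_j$ is homologically essential in $X$.
It has trivial normal bundle and $f$ is the identity near it, so Lemma~\ref{lem: essential} gives both conclusions.

Assume from now on that $H_2(Y)\to H_2(X)$ is zero.
Since $X$ is simply-connected, each $Y_i$ separates $X$.
So $X\setminus\Int(W)$ has components $Z_1,\dots,Z_n$ with $\del Z_i=-Y_i$.
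By the Mayer--Vietoris sequence, $H_2(X;\Q)$ is spanned by the images of $H_2(W;\Q)$ and of the $H_2(Z_i;\Q)$.
These images are mutually orthogonal.
Hence
\begin{equation}
\label{eq: additivity}
b^+(W)+\sum_ib^+(Z_i)=2,\qquad b^-(W)+\sum_ib^-(Z_i)=b^-(X).
\end{equation}

(i) Suppose $b^+(W)\leq1$.
Then $b^+(Z_i)>0$ for some $i$.
We apply Lemma~\ref{lem: positive complement} with $V'=Z_i$ and $V=X\setminus\Int(Z_i)$.
It remains to check \eqref{eq: variation} when $b^+(V)=0$, in which case $b^+(W)=0$ as well.

Let $C$ be a relative 2-cycle of $(V,Y_i)$, and let $C_W$ be its part in $W$.
Then $f(C)-C=f(C_W)-C_W$ is a cycle in $W$.
We claim that it lies in the radical of the intersection form of $W$.
This is clear if the form is zero.
Otherwise $f$ acts trivially on $H_2(W;\Q)$: by definition if $W$ is exceptional, and because $H_2(W;\Q)$ injects into $H_2(X;\Q)$ if the form is definite.
Then, for $v\in H_2(W;\Q)$,
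\[
(f(C_W)-C_W)\cdot v=C_W\cdot(f_*^{-1}v-v)=0,
\]
which proves the claim.
The radical is the image of $H_2(Y;\Q)$, so it maps to zero in $H_2(X;\Q)$.
This verifies \eqref{eq: variation}.

(ii) Suppose $b^+(W)=2$ and $b_2(W)\leq b_2(X)-N$.
By \eqref{eq: additivity}, we have $\sum_ib^-(Z_i)\geq N$.
So $b^-(Z_i)\geq N/n>N_1(-Y_i)$ for some $i$.
Now Lemma~\ref{lem: definite complement} applies with $V=Z_i$ and $V'=X\setminus\Int(Z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: generation}]
For large $k$, a member of $\calW$ with a closed component does not embed in $X_k$, so we may discard it.
If $W\in\calW$ is disconnected, we can join the components of any embedded copy by a tree of 1-handles in $X_k$.
The result is a boundary connected sum of the components of $W$.
It has the same second homology and intersection form as $W$, it carries every diffeomorphism that $W$ carries, and it has one of finitely many diffeomorphism types.
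So we may assume that all members of $\calW$ are connected.

Since $\calW$ is finite and $b_2(X_k)=8k+5$, Theorem~\ref{thm: boundary} applies to every embedded copy of every member once $k$ is large.
Thus $\nu$ vanishes on $T_\calW(X_k)$, whereas $\nu(f_k)=1$ by Proposition~\ref{pro: nu is one}.

Suppose now that $b^+(W)\leq1$ for all $W\in\calW$.
By Theorem~\ref{thm: boundary}(i), the homomorphism
\[
\bigoplus_{s\in\calS_k}\FSW(-,s):\pi_0(\TDiff(X_k))_\ab\to\bigoplus_{s\in\calS_k}\Z/2
\]
vanishes on $T_\calW(X_k)$.
It remains to show that its image is infinite.
The set $\calS_k$ is infinite, since it contains $\kappa+2v$ for every isotropic $v\in\kappa^\perp$.
For each $s\in\calS_k$, the lattice $s^\perp$ is even and unimodular of signature $(2,8k+2)$.
So there is an automorphism of the intersection form taking $\kappa$ to $s$, and by Wall's theorem it is induced by a diffeomorphism.
By Propositions~\ref{pro: properties}(ii) and \ref{pro: nu is one}, some conjugate of $f_k$ has non-zero invariant at $s$.
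Each element of the image has finite support, so the image is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: no universal}]
If $W$ is not exceptional, then every element of $\TDiff(X_k)$ supported in the interior of an embedded copy of $W$ is carried by that copy.
So Theorem~\ref{thm: generation} for $\calW=\{W\}$ shows that $f_k$ does not localize to any copy of $W$ when $k$ is large.

If $W$ is exceptional, then $b^+(-W)>0$, so $-W$ is not exceptional.
An embedding $W\hookrightarrow-X_k$ is the same as an embedding $-W\hookrightarrow X_k$.
By the first case, the exotic diffeomorphism $f_k$ of $-X_k$ does not localize to any copy of $W$ when $k$ is large.
\end{proof}

\end{document}
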